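\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\wS}{\widehat{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\begin{center}
{\Large\textbf{KAM stability of analytic elliptic equilibria}}\\[.05in]
{\Large\textbf{with a normal form of constant rank}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We prove that a Diophantine elliptic equilibrium of a real analytic Hamiltonian system is a Lebesgue density point of KAM tori whenever its formal frequency map has constant rank. The rank and the number of degrees of freedom are arbitrary, and the Birkhoff normal form may be degenerate in the sense of R\"ussmann. The proof shows that identities satisfied by the normal form hold exactly for the true frequencies on large Cantor sets. They are carried from one coordinate face of action space to the next by holomorphic discs of complex tori.
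\end{abstract}

\section{Introduction}

A nonresonant elliptic equilibrium with invertible twist matrix is surrounded by quasi-periodic Lagrangian tori, whose union has Lebesgue density one at the equilibrium \cite{Arn,Pos}. This property is called \emph{KAM stability}. Eliasson, Fayad and Krikorian \cite{EFK1} proved that R\"ussmann's nondegeneracy condition suffices for it. This condition says that the formal frequency map does not take its values in a hyperplane.\medskip

Here we prove KAM stability for a class of degenerate analytic systems. The difficulty is that the Birkhoff normal form only gives the Taylor series of the true frequency map. If that series lies in a hyperplane, a flat correction could move the true frequencies into resonances. We show that for normal forms of constant rank the correction transverse to the hyperplane vanishes on a set of density one.

\subsection{Motivation}

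Herman \cite{Her} conjectured that a Diophantine elliptic fixed point of an analytic symplectic map is always accumulated by a positive measure set of invariant tori. Fayad and Krikorian \cite[\S4.2]{FK} state the conjecture for Hamiltonian flows and ask whether KAM stability holds as well. In two degrees of freedom it does, because of R\"ussmann's theorem \cite{Rus} that the normalization converges when the normal form is a function of its quadratic part. For $C^\infty$ systems it does not, see \cite{EFK1,FK}.

Yuan \cite{Yuan} has recently given a proof of Herman's conjecture. His theorem gives no lower bound for the measure and, as he points out, makes no assertion about density. For a Diophantine Lagrangian torus in place of the equilibrium even positive measure can fail, by an example of Si described in \cite[\S1.2]{Yuan}.

We answer the question of Fayad and Krikorian affirmatively for normal forms of constant rank. The twist theorem and R\"ussmann's theorem are the two extreme cases of this hypothesis. We do not settle the question for degenerate normal forms whose rank drops at the equilibrium.\medskip

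\noindent\textbf{Remark.} Several ingredients of the proof are known. Counterterms go back to Moser \cite{Mos}, and our iteration combines the scheme of \cite{EFK1} with the usual one for elliptic lower dimensional tori \cite{Eli}. Degeneracy is turned into analytic families of tori with a common frequency in \cite{EFK1,EFK2,Yuan}. Boundary uniqueness for complex frequencies appears in \cite{CMS}. Yuan also uses coordinate faces and holomorphic continuation along lines, to compare the arithmetic of frequencies. The new step is the exact transfer of formal identities, theorem 3.

\subsection{Formulation of the result}

On $\R^{2d}$, with canonical coordinates $(q,p)$, put $I_j=\frac12(q_j^2+p_j^2)$. Consider a real analytic Hamiltonian
\[
H=\ip{\alpha}{I}+R(q,p),\qquad R=O(|(q,p)|^3),
\]
defined near the origin. We assume that $\alpha\in\R^d$ is Diophantine:
\[
|\ip{k}{\alpha}|\ge\kappa_0|k|^{-\tau_0}\quad\text{for all }k\in\Z^d\setminus\{0\},
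\]
where $|k|=\sum|k_j|$, $0<\kappa_0\le1$ and $\tau_0\ge d$. The Birkhoff normal form of $H$ is a formal series
\[
N(I)=\ip{\alpha}{I}+\tfrac12\ip{QI}{I}+\cdots .
\]
Let $L\subseteq\R^d$ be the span of the coefficients of the formal frequency map $\nabla N$. R\"ussmann's condition is $L=\R^d$.

A matrix over $\R[[I]]$ has constant rank if its rank over the field of fractions equals its rank at $I=0$. We say that $N$ has \emph{constant rank} if at least one of the two matrices
\[
D^2N,\qquad (D^2N\mid\nabla N)
\]
has constant rank. The first condition concerns the frequencies and the second their ratios. By a \emph{KAM torus} we mean an analytic invariant Lagrangian torus on which the flow is analytically conjugate to a Diophantine linear flow. For $I\in\R_+^d=(0,\infty)^d$ let $T_I$ be the standard torus with actions $I$.

\begin{description}
\item[Theorem 1.] {\sc (KAM stability)}
Let $H$ be as above and suppose that $N$ has constant rank. For every $\sigma>0$ there are a set $\mathcal C\subseteq\R^d_+$ and a $C^\infty$ diffeomorphism $\Psi$ between neighbourhoods of $0\in\R^{2d}$ with the following properties.
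\begin{enumerate}
\item $\Psi(0)=0$ and $D\Psi(0)$ is the identity;
\item for $I\in\mathcal C$ the torus $\Psi(T_I)$ is a KAM torus of $H$, with frequency vector in $L$;
\item the set $\{I\in\R^d_+\setminus\mathcal C:|I|<\rho\}$ has measure $O(\rho^{d+\sigma})$ as $\rho\downarrow0$.
\end{enumerate}
In particular the equilibrium is KAM stable.
\end{description}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item The proportion of a ball about the origin that is not covered by KAM tori tends to zero faster than any power of the radius.
\item Neither $N$ nor the normalizing transformation is assumed to converge.
\end{enumerate}

\section{Proof}

We first construct a smooth frequency map from a Lindstedt series. We then show that formal identities hold on Cantor subsets of a flag of coordinate faces. Finally we leave the largest face along analytic families of tori.

Put $\kappa=\kappa_0/10$ and fix $\tau>\max(\tau_0,2d+2)$. Two further lower bounds on $\tau$ appear in lemma 4 and in section 2.7. They depend only on $\sigma$, $\tau_0$ and the Taylor series of $H$. The letter $C$ denotes positive constants.

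\subsection{The Lindstedt series}

Put $x=(q-ip)/\sqrt2$, $y=(q+ip)/\sqrt2$ and $z=(x,y)$. Then $I_j=x_jy_j$, and Hamilton's equations are $\dot x=i\partial_yH$, $\dot y=-i\partial_xH$. For $\omega\in\C^d$ let $X_\omega$ be the vector field of $\ip{\omega}{I}+R$, and let
\[
\partial_\omega=i\sum_j\omega_j(x_j\partial_{x_j}-y_j\partial_{y_j}).
\]
The $d$-torus acts by $(x,y)\mapsto(e^{i\theta}x,e^{-i\theta}y)$. The \emph{average} of a formal map $\Phi=\mathrm{id}+O(z^2)$ is the mean of its conjugates under this action. It has the form $T=(x\,u(I),y\,v(I))$ and commutes with the action. We call $\Phi$ \emph{normalized} if $T$ is the identity. In general $\Phi\circ T^{-1}$ is normalized.

We look for a normalized $\Phi=\mathrm{id}+\varphi$ and a counterterm $\lambda=\sum_{a\ne0}\lambda_a(\omega)I^a$, with values in $\C^d$, such that
\begin{equation}\label{lin}
\partial_\omega\Phi(z)=X_{\omega-\lambda(I(z))}(\Phi(z)).
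\end{equation}
The $x_j$-component of this equation is
\[
(\partial_\omega-i\omega_j)\varphi_{x_j}+i\lambda_jx_j=-i\lambda_j\varphi_{x_j}+i(\partial_{y_j}R)\circ\Phi .
\]
Its coefficient at $x_jI^a$ determines the $j$th component of $\lambda_a$. At any other monomial $x^\beta y^\gamma$ it determines a coefficient of $\varphi_{x_j}$, after division by $\ip{\beta-\gamma-e_j}{\omega}$. The $y_j$-component is treated in the same way, except that for the moment we discard its equations at the monomials $y_jI^a$.

At a monomial $\mathfrak m$ the right hand side contains only coefficients of $\varphi$ at proper divisors of $\mathfrak m$, and coefficients $\lambda_a$ with $I^a\mid\mathfrak m$ and $2|a|\le\deg\mathfrak m-2$. So we have a recursion. It defines rational functions of $\omega$ with the following properties.
\begin{itemize}
\item[(L1)] The poles of $\lambda_a$ lie on hyperplanes $\ip{k}{\omega}=0$ with $k=k'+k''\neq0$, $|k'_i|\le a_i$ for all $i$, and $|k''|\le2$. For a coefficient of $\Phi$ of degree $n$ they have $|k|\le n+1$.
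\item[(L2)] Off these hyperplanes, $\lambda_a(\omega)$ is determined by the equations at the monomials dividing one of $x_1I^a,\dots,x_dI^a$.
\end{itemize}
Expanding the $\lambda_a$ at $\alpha$, the equation $\omega=\alpha+\lambda(I,\omega)$ has a unique formal solution $\omega=\widehat\Omega(I)$.

\begin{description}
\item[Lemma 1.] {\sc (formal frequencies)}
$\widehat\Omega=\nabla N\circ\psi$ for a formal map $\psi(I)=I+O(I^2)$.
\end{description}

\noindent\textbf{Proof.}
By the same recursion, the equation $\partial_{\omega(I)}\Phi=X_\alpha\circ\Phi$, with $\omega(0)=\alpha$ and $\Phi$ normalized, determines both $\Phi$ and $\omega(I)$. The discarded equations are not needed for this. One solution is obtained by substituting $\omega=\widehat\Omega(I)$ in \eqref{lin}. Another is Birkhoff's transformation composed with the inverse of its average $T$, and it has $\omega=\nabla N(I\circ T^{-1})$. \hfill$\square$\medskip

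Thus $D\widehat\Omega(0)=Q$, the coefficients of $\widehat\Omega$ span $L$, and the rank hypothesis holds for $D\widehat\Omega$ or for $(D\widehat\Omega\mid\widehat\Omega)$.

\subsection{The KAM theorem on a face}

For $0\le j\le d$ write $A=\{1,\dots,j\}$ and $B=\{j+1,\dots,d\}$. The $j$th \emph{face} is $S_j=\{I\in\C^d:I_B=0\}$. For $\omega\in\C^d$ consider the condition
\[
\D(j,m,\varepsilon):\qquad|\ip{k}{\omega}|\ge\varepsilon|k|^{-\tau}\quad\text{for all }k\ne0\text{ with }|k_B|\le m .
\]
For $j=d$ it is the full Diophantine condition, which we denote by $\D(\varepsilon)$.

\begin{description}
\item[Theorem 2.] {\sc (KAM on a face)}
There is $\eta>0$ with the following property. Let $0\le j\le d$, $b\in\N^B$, $m=3|b|+4$ and $\varepsilon>0$. Then
\[
|\lambda_{(a,b)}(\omega)|\le C_{b,\varepsilon}\,\eta^{-|a|}
\]
for every $a\in\N^A$ and every complex $\omega$ with $|\omega-\alpha|\le\frac12$ which satisfies the inequalities of $\D(j,4,\kappa)$ and $\D(j,m,\varepsilon)$ for $|k|\le|a|+m$.

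Likewise, the coefficients of $\Phi$ of degree $n$ are bounded by $C\eta^{-n}$ if the inequalities of $\D(\kappa)$ hold for $|k|\le n+4$. The discarded equations in \eqref{lin} are satisfied. For real $\omega$ the series $\lambda$ is real and $\Phi$ preserves the real phase space.
\end{description}

It is essential that $\eta$ does not depend on $b$ or $\varepsilon$.\medskip

\noindent\textbf{Proof.}
In steps 1--4 we assume the inequalities for all $k$ and allow $|\omega-\alpha|\le1$. These steps work for any positive values of $\kappa$ and $\tau$.\medskip

\noindent\emph{Step 1. The linear equation.}
Introduce parameters $c\in\C^A$. Put $J_i=I_i-c_i$ for $i\in A$ and $J_i=I_i$ for $i\in B$. For $\frac13\le\rho\le1$ and $F=\sum F_{\beta a}z^\beta c^a$ let
\[
\|F\|_\rho=\sum|F_{\beta a}|\,\rho^{|\beta|}\,16^{-|a|}.
\]
After rescaling $z$ we may assume that $\|R\|_1$ is as small as we please.

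Replacing each product $x_iy_i$, $i\in A$, by $J_i+c_i$ gives a unique expansion of $F$. Assign weight $2$ to $J_A$, weight $1$ to $z_B$, and weight $0$ to $c$ and to the remaining factors $z_A$. The projection $F\mapsto F^{(w)}$ on weight $w$ is bounded uniformly in $\rho$, because the weight $w$ part of $I_A^n$ has norm at most $C_w(1+|n|)^w16^{-|n|}\le C'_w\rho^{2|n|}$. Let $\F^w$ be the ideal of series with no terms of weight less than $w$. The $J_i$, $i\in A$, commute with each other and with $z_B$. Hence $\{\F^w,\F^{w'}\}\subseteq\F^{w+w'-2}$.

Our bracket satisfies $\{F,\ip{\omega}{J}\}=\partial_\omega F$. Write $[F]$ for the mean of $F$ under the torus action. We omit additive terms in Hamiltonians that depend only on parameters.

Let $K=\ip{\omega}{J}+U$ with $U\in\F^3$ and $\|U\|_\rho\le1$, where $\rho\ge\frac12$. Given $F$, define for $w=0,1,2$
\[
F_w=\bigl(F+\{U,\chi_0+\dots+\chi_{w-1}\}\bigr)^{(w)},\qquad\chi_w=\partial_\omega^{-1}(F_w-[F_w]).
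\]
Only divisors with $|k_B|\le2$ occur. Since $\{U,\chi_w\}\in\F^{w+1}$, the sum $\chi(F)=\chi_0+\chi_1+\chi_2$ satisfies
\begin{equation}\label{hom}
F+\{K,\chi(F)\}\in\ip{\T(F)}{J}+\F^3 ,
\end{equation}
where $\T(F)$ is a vector of series in $c$. Both $\chi$ and $\T$ are linear over the series in $c$. Cauchy estimates give
\[
\|\chi(F)\|_{\rho-\delta}\le C\delta^{-\tau_1}\|F\|_\rho,\qquad\|\T(F)\|\le C\|F\|_{1/2},
\]
for some exponent $\tau_1$. The second estimate is obtained with a fixed loss of radius, which is possible because $\T(F)$ does not depend on $z$. We have $\T(I_i)=e_i$. So if $M=(M_1,\dots,M_d)$ is close to $I$, the matrix $\T(M)$ with columns $\T(M_i)$ has a bounded inverse.\medskip

\noindent\emph{Step 2. Iteration.}
We consider $H_n=\ip{\omega}{J}+U_n+R_n$, with $U_n\in\F^3$, and a vector $M_n$. Initially $U_0=0$, $R_0=R$ and $M_0=I$. Apply step 1 with $U=U_n$. Choose $\mu_n(c)$ such that $F=R_n-\ip{\mu_n}{M_n}$ has $\T(F)=0$. Let $\phi_n$ be the time one map of $\chi(F)$ and put
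\[
H_{n+1}=(H_n-\ip{\mu_n}{M_n})\circ\phi_n,\qquad M_{n+1}=M_n\circ\phi_n .
\]
The left hand side of \eqref{hom} is added to $U_n$, and the rest of the Lie series forms $R_{n+1}$.

Take $\delta_n=2^{-n-2}$, $\rho_0=1$, $\rho_{n+1}=\rho_n-\delta_n$ and $\epsilon_n=\|R_n\|_{\rho_n}$. After increasing $\tau_1$, the norms of $\mu_n$, $\phi_n-\mathrm{id}$, $U_{n+1}-U_n$ and $M_{n+1}-M_n$ at radius $\rho_{n+1}$ are at most $C\delta_n^{-\tau_1}\epsilon_n$, and
\[
\epsilon_{n+1}\le C\delta_n^{-\tau_1}\epsilon_n^2 .
\]
For small $\epsilon_0$ the process therefore converges at radius $\frac12$. We obtain a counterterm $\lambda^0(c)$ and a symplectic map $Z$ close to the identity, depending on $c$, such that
\[
K:=\bigl(\ip{\omega-\lambda^0(c)}{I}+R\bigr)\circ Z=\ip{\omega}{J}+U,\qquad U\in\F^3 .
\]
If $z$ is given degree $1$ and $c$ degree $2$, all generating functions have order at least $3$, and $\lambda^0(0)=0$. No constant so far depends on $b$ or $\varepsilon$.\medskip

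\noindent\emph{Step 3. Higher weights.}
This step is omitted if $B$ is empty. Put $M=I\circ Z$. Introduce formal parameters $\mu\in\C^d$ of weight $3$, and consider $K-\ip{\mu}{M}$. By \eqref{hom}, the time one map of $\chi(-\ip{\mu}{M})$ transforms this function into
\[
\ip{\omega-\T(M)\mu}{J}+U\quad\text{modulo }\F^6 .
\]
Now remove the terms of mean zero in weights $3,\dots,m$ by successive Birkhoff steps. They use divisors with $|k_B|\le m$. All generators in this step lie in $\F^3$, so the Lie series are finite modulo $\F^{m+1}$. Up to that weight, the coefficients of the composite map $Y$ and of the new Hamiltonian are bounded at radius $\frac13$ in terms of $m$ and $\varepsilon$.

Modulo $\F^{m+1}$ the new Hamiltonian is
\[
N'=\ip{\omega-\T(M)\mu}{J}+N''(J,\mu,c),
\]
where each term of $N''$ is at least quadratic in $J$ or at least quadratic in $\mu$. As $\T(M)$ is invertible, the equation $\partial_JN'=\omega$ at $J=(0,I_B)$ has a solution $\mu(c,I_B)$. It is a formal series in $I_B$ without constant term, and each of its coefficients is a series in $c$ bounded in terms of $m$ and $\varepsilon$.\medskip

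\noindent\emph{Step 4. Comparison with the Lindstedt series.}
Substitute $c=I_A$ and $\mu=\mu(I_A,I_B)$ in $Z\circ Y$ and in $\lambda^0+\mu$. Call the results $\Phi'=\mathrm{id}+O(z^2)$ and $\lambda'$. The substitution commutes with $\partial_\omega$, annihilates $J_A$, and turns the vector field of $N'$ into $\partial_\omega$.

The vector field of the remainder has components in $\F^{m-1}$. After substitution these have order at least $\frac23(m-1)=2|b|+2$ in $z_B$. So $(\Phi',\lambda')$ solves \eqref{lin} modulo terms of that order. Let $T=(xu,yv)$ be the average of $\Phi'$, and let $\psi$ be the inverse of $I\mapsto(I_iu_i(I)v_i(I))_i$. Then $(\Phi'\circ T^{-1},\lambda'\circ\psi)$ is a normalized solution to the same order. By (L2), the $\lambda_{(a,b)}(\omega)$ are coefficients of $\lambda'\circ\psi$.

Modulo $z_B^2$, the map $\Phi'$ involves only $Z$ and the part of the weight $3$ Birkhoff generator that is linear in $z_B$. To this order it is bounded independently of $b$ and $\varepsilon$. Hence $\psi|_{I_B=0}$ is holomorphic on a polydisc independent of $b$ and $\varepsilon$, and on its image the $u_iv_i$ stay away from zero. The higher coefficients of $\psi$ in $I_B$ are found recursively on the same polydisc, with bounds depending on $b$ and $\varepsilon$. Cauchy's inequalities now give the estimate for $\lambda_{(a,b)}$.

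For $j=d$ we have an exact convergent solution of \eqref{lin}. This gives the estimate for $\Phi$, and the discarded equations for Diophantine $\omega$. Being rational identities, they hold for all $\omega$. Reality follows from uniqueness of the normalized solution.\medskip

\noindent\emph{Step 5. Finitely many conditions.}
We may assume $\varepsilon\le\kappa$. Use steps 1--4 with constants $\kappa/2$, $\varepsilon/2$ and exponent $\tau'=\tau+\tau_0+d+2$. Let $\omega$ be as in the theorem and put $n=|a|+m$. On a disc of vectors $\omega+\zeta\alpha$, with $|\zeta|\le\delta=C^{-1}\varepsilon n^{-\tau-1}$, the inequalities for $|k|\le n$ hold with halved constants. By (L1), $\lambda_{(a,b)}$ has no pole on this disc.

For $|k|>n$, the inequality $|\ip{k}{\omega+\zeta\alpha}|<|k|^{-\tau'}$ defines a disc of radius at most $\kappa_0^{-1}|k|^{\tau_0-\tau'}$. These radii sum to $O(n^{-\tau-2})$. For large $n$, some circle $|\zeta|=\delta'<\delta$ therefore avoids all these discs, and the maximum principle gives the bound at $\zeta=0$. The finitely many remaining coefficients are bounded by compactness and (L1). The same argument applies to $\Phi$. \hfill$\square$

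\subsection{The frequency map and its jets}

For $a\in\N^d\setminus\{0\}$ let $j(a)$ be the largest index with $a_j\ne0$. Let $\mathcal V_a$ be the set of $\omega\in\C^d$, $|\omega-\alpha|\le\frac14$, that satisfy the inequalities of $\D(j(a),4,2\kappa)$ for $|k|\le|a|+4$. Theorem 2, with $b=0$, bounds $\lambda_a$ on a neighbourhood of $\mathcal V_a$ of width $C^{-1}|a|^{-\tau-1}$. Choose a smooth real cut-off function $\chi_a$ supported there and equal to $1$ near $\mathcal V_a$, each of whose derivatives grows at most polynomially in $|a|$. Then
\[
\widetilde\lambda(I,\omega)=\sum_a\chi_a(\omega)\lambda_a(\omega)I^a
\]
is $C^\infty$ for small $I$ and can be differentiated termwise. We define $\widetilde\Phi(z,\omega)$ in the same way, cutting off the terms of degree $n\ge2$ by means of the inequalities of $\D(2\kappa)$ with $|k|\le n+4$.

Since $\widetilde\lambda=O(I)$, for small $I\in\C^d$ the equation
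\[
\omega=\alpha+\widetilde\lambda(I,\omega)
\]
has a unique solution $\omega=\Omega(I)$. The map $\Omega$ is $C^\infty$, real for real $I$, and has Taylor series $\widehat\Omega$ at $0$.

Fix a face $S_j$. A small $I\in S_j$ is \emph{regular} if $\Omega(I)$ satisfies $\D(j,4,2\kappa)$. It is \emph{$(m,\varepsilon)$-admissible} if it is regular and $\Omega(I)$ satisfies $\D(j,m,\varepsilon)$. It is \emph{admissible} if for every $m$ this holds with some $\varepsilon>0$. In that case $\Omega(I)$ is nonresonant.

At a regular point, each cut-off $\chi_a$ with $a_B=0$ equals $1$ near $\Omega(I)$. Hence $\Omega(I)=\alpha+\lambda(I,\Omega(I))$, and the differential of $\Omega|_{S_j}$ at $I$ is complex linear.

Consider a termwise derivative $\partial_\omega^\mu\partial_I^\nu\lambda$, evaluated at $(I,\Omega(I))$ with $I\in S_j$. Only terms with $a_B=\nu_B$ contribute. By theorem 2 and Cauchy estimates in $\omega$, on balls of radius $C^{-1}(|a|+m)^{-\tau-1}$, the sum converges uniformly on the $(m,\varepsilon)$-admissible points if $m\ge3|\nu_B|+4$. At an admissible point $I^*$ we thus obtain a full formal expansion of $\lambda$ about $(I^*,\Omega(I^*))$. As $\partial_\omega\lambda$ is small, the equation $\omega=\alpha+\lambda(I,\omega)$ has a formal solution
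\[
\Omega^*\in\C[[I-I^*]]^d,\qquad\Omega^*(I^*)=\Omega(I^*).
\]
For $I^*=0$ this is $\widehat\Omega$.

Fix a vector valued polynomial $\Pi$ with $\Pi(\widehat\Omega,D\widehat\Omega)=0$. For $\nu\in\N^d$ put
\[
f_\nu(I^*)=\partial_I^\nu\,\Pi(\Omega^*,D\Omega^*)\big|_{I=I^*}.
\]
By implicit differentiation, $f_\nu$ is a polynomial in $\Omega(I^*)$, in the entries of $(1-\partial_\omega\lambda)^{-1}$, and in derivatives of $\lambda$ of order at most $|\nu_B|+1$ in $I_B$. We use this expression to define $f_\nu$ at all $(m,\varepsilon)$-admissible points with $m\ge3|\nu_B|+7$. If a point is admissible for two faces, both give the same value, since the sums involved are the same.

\begin{description}
\item[Lemma 2.] {\sc (jets)}
Let $m\ge3|\nu_B|+7$. Then $f_\nu$ is continuous on the set of $(m,\varepsilon)$-admissible points. Along a holomorphic curve $I(\zeta)$ of such points it is holomorphic, and
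\[
\frac{df_\nu}{d\zeta}=\sum_{i\in A}f_{\nu+e_i}\frac{dI_i}{d\zeta}.
\]
\end{description}

\noindent\textbf{Proof.}
Along the curve $\Omega$ is holomorphic. By uniform convergence, the termwise derivatives of $\lambda$ are continuous, are holomorphic along the curve, and obey the chain rule there. In particular $d\Omega/d\zeta=(1-\partial_\omega\lambda)^{-1}\partial_I\lambda\,dI/d\zeta$. These are the rules of implicit differentiation by which $f_{\nu+e_i}$ is obtained from $f_\nu$. \hfill$\square$

\subsection{A flag of faces}

Let $r$ be the rank of $Q$. Write $Q_j$ for its leading $j\times j$ block and $\alpha^j=(\alpha_1,\dots,\alpha_j)$. Let $Q'_j$ be $Q_j$ with its last column replaced by $\alpha^j$.

\begin{description}
\item[Lemma 3.] {\sc (flag)}
The degrees of freedom can be ordered so that $Q_r$ and $Q'_1,\dots,Q'_r$ are invertible.
\end{description}

\noindent\textbf{Proof.}
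If some columns of a symmetric matrix form a basis of its image, the corresponding principal block is invertible. So we can make $Q_r$ invertible. We now proceed downwards. A permutation of the first $j$ indices does not affect the invertibility of $Q_r$ or of $Q'_i$ for $i>j$.

Suppose that $Q_j$ is invertible. Order the first $j$ indices so that the last component of $Q_j^{-1}\alpha^j\neq0$ is nonzero. By Cramer's rule $Q'_j$ is invertible. If $Q_{j-1}$ is invertible, continue with $j-1$.

Otherwise, note that the first $j-1$ rows $(Q_{j-1}\mid\alpha^{j-1})$ of $Q'_j$ are independent. Hence $Q_{j-1}$ has rank $j-2$, and its image does not contain $\alpha^{j-1}$. Order the first $j-1$ indices so that the first $j-2$ columns span this image. Then $Q'_{j-1}$ and $Q_{j-2}$ are invertible, and we continue with $j-2$. \hfill$\square$\medskip

We assume that this ordering was chosen at the outset. It is convenient to let the frequency be rescaled. Put
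\[
W(I,t)=t\,\Omega(I),\qquad\wS_j=S_j\times\C,\qquad o=(0,1).
\]
We work near $o$, so that $|t-1|\le\frac14$. A point $(I,t)$ is regular or admissible if $I$ is, and $f_\nu(I,t)=f_\nu(I)$. A point is certainly regular if $W$ satisfies $\D(j,4,3\kappa)$. A real point of $\wS_j$ at which $W$ satisfies $\D(j,4,6\kappa)$ will be called a \emph{vertex}.

Let $1\le j\le r$. Since $Q'_j$ is invertible, the functions
\[
(w,s)=(W_A,I_j)\in\C^j\times\C
\]
are $C^\infty$ coordinates on $\wS_j$ near $o$, and real points correspond to real coordinates. In them $\wS_{j-1}=\{s=0\}$. The functions $I$, $t$ and $W_B$ of $(w,s)$ have complex linear differentials at regular points. They are therefore holomorphic on any open subset of a complex affine subspace that consists of regular points.

A subset of the real part of $\wS_j$ is \emph{thin} if its relative measure in the ball of radius $\rho$ about $o$ is $O(\rho^\sigma)$.

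\begin{description}
\item[Lemma 4.] {\sc (resonances)}
Let $1\le j\le r$, and let $\tau$ be large enough. The following holds both in the real part of $\wS_j$ and in that of $\wS_{j-1}$, with $B=\{j+1,\dots,d\}$.
\begin{enumerate}
\item At almost every point where $W$ is nonresonant, and for every $m$, the numbers $|k|^{d+1}|\ip{k}{W}|$ with $k\neq0$, $|k_B|\le m$ have a positive lower bound.
\item The set where $W$ violates $\D(j,4,7\kappa)$ is thin.
\end{enumerate}
\end{description}

\noindent\textbf{Proof.}
For all but finitely many $k$ with $|k_B|\le m$, some partial derivative of $\ip{k}{W}=\ip{k_A}{w}+\ip{k_B}{W_B}$ in $w$ has absolute value at least $1$ everywhere. The set $|\ip{k}{W}|<\delta$ then has relative measure at most $C\delta/\rho$ in the ball of radius $\rho$. Part 1 follows by the Borel--Cantelli lemma.

In that ball $|W-\alpha|\le C\rho$. Hence $|\ip{k}{W}|<7\kappa|k|^{-\tau}$ forces
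\begin{equation}\label{large}
|k|\ge C^{-1}\rho^{-1/(\tau_0+1)} .
\end{equation}
Summing over these $k$ gives relative measure $O(\rho^{(\tau-d)/(\tau_0+1)-1})$. \hfill$\square$

\subsection{Uniqueness along lines}

For $\xi\in\R$ and $h>0$ consider the cone
\[
\Gamma(\xi,h)=\{\zeta\in\C:|\re\zeta-\xi|\le\im\zeta\le h\}.
\]
For a compact set $E\subset\R$ of diameter less than $h$, let $\Gamma(E,h)$ be the union of the cones with $\xi\in E$. It is the closure of a Jordan domain with rectifiable boundary. We use the theorem of F. and M. Riesz \cite[Ch.~10]{Dur} in the following form: a function that is continuous on $\Gamma(E,h)$, holomorphic in its interior, and zero on a subset of $E$ of positive measure, vanishes identically.

We also use an elementary inequality. For real $g_0,\beta$, complex $g$ and $\zeta\in\Gamma(0,h)$,
\begin{equation}\label{cone}
|g-g_0-\beta\zeta|\le\tfrac1{10}|\beta\zeta|
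\quad\Longrightarrow\quad
|g|\ge\tfrac12|g_0|,\quad|\im g|\ge\tfrac12|\beta|\im\zeta .
\end{equation}
Indeed, $g-g_0$ is zero or makes an angle of more than $\pi/6$ with the real axis.

Let $1\le j\le r$ and let $P_0\in\wS_j$ be real and regular. A direction $e=(v,\vartheta)\in\Z^j\times\R$, with $v\neq0$, is \emph{$m$-transversal} at $P_0$ if
\[
\ip{l}{\partial_eW_B(P_0)}\notin\Z\quad\text{for all }l\in\Z^B\text{ with }0<|l|\le m .
\]
Put $\beta_k=\ip{k_A}{v}+\ip{k_B}{\partial_eW_B(P_0)}$ for $|k_B|\le m$. These numbers are bounded away from zero, except when $k_B=0$ and $\ip{k_A}{v}=0$. By continuity of the differential of $W_B$, there is a ball $\mathcal U$ about $P_0$ such that
\begin{equation}\label{trans}
|\ip{k}{W(P+\zeta e)-W(P)}-\beta_k\zeta|\le\tfrac1{20}|\beta_k\zeta|
\end{equation}
whenever $|k_B|\le m$ and $P,\,P+\zeta e\in\mathcal U$.

If $W(P_0)$ is nonresonant, there is an $m$-transversal direction of the form $(v,0)$. To see this, let $P_0=(w,s)$. Homogeneity in $t$ gives $\partial_{(w,0)}W_B(P_0)=W_B(P_0)$. So for $l\ne0$ the linear form $v\mapsto\ip{l}{\partial_{(v,0)}W_B(P_0)}$ cannot have only rational coefficients. The $v\in\Z^j$ at which it is an integer form a subgroup of rank less than $j$, and finitely many such subgroups do not cover $\Z^j$.

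\begin{description}
\item[Lemma 5.] {\sc (lines)}
Let $e$ satisfy \eqref{trans} on $\mathcal U$ with $m=4$. Let $P$ be an admissible vertex with $P+\zeta e\in\mathcal U$ for $|\zeta|\le2h$. Let $E$ be the set of $\xi\in[-h/3,h/3]$ for which $P+\xi e$ is a vertex.
\begin{enumerate}
\item For almost every $\xi\in E$ the point $P+\xi e$ is admissible.
\item If $f_\nu(P+\xi e)$ vanishes on a subset of $E$ of positive measure, then it vanishes almost everywhere on $E$.
\end{enumerate}
\end{description}

\noindent\textbf{Proof.}
We identify $\zeta$ with $P+\zeta e$. By \eqref{cone} and \eqref{trans} all points of $\Gamma=\Gamma(E,h)$ are regular. So $I$ and $W$ are holomorphic in the interior of $\Gamma$. Fix any $m\ge3|\nu_B|+7$. With $P=(w,s)$, the divisors with $|k_B|\le m$ are
\[
\ip{k}{W}=\ip{k_A}{w}+g(\zeta),\qquad g(\zeta)=n\zeta+\ip{k_B}{W_B(\zeta)},\quad n=\ip{k_A}{v}\in\Z .
\]
Each $g$ is real on the real axis. There are three kinds of divisors.

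(a) The integer $|n|\geq1$ is at least ten times the largest Lipschitz constant of the functions $\ip{l}{W_B}$, $|l|\le m$. Then \eqref{cone} applies with $\beta=n$, so these divisors are at least $\frac12\im\zeta$ in modulus on $\Gamma$. By Borel--Cantelli, at almost every $\xi\in E$ they satisfy a common bound $|\ip{k}{W}|\ge\varepsilon|k|^{-\tau}$. It persists on $\Gamma(\xi,h)$ with $\varepsilon/2$.

(b) The function $g$ is constant on $\Gamma$. These divisors keep the values they have at the admissible point $P$.

(c) The remaining functions $g$ form a finite set $\mathcal G$. By the Riesz theorem, applied to $g'$, each has $g'\ne0$ almost everywhere on $E$.

For divisors of the third kind we make the following observation.
\begin{itemize}
\item[$(*)$] Let $g$ be $C^1$ near $\xi_0\in\R$ and real on $\R$, with nonzero complex linear differential at $\xi_0$. Then there is $h'>0$ such that, for almost every real $\xi$ near $\xi_0$, the divisors belonging to $g$ satisfy a common bound $|\ip{k}{W}|\ge\varepsilon(\xi)|k|^{-\tau}$ on $\Gamma(\xi,h')$ and on its mirror image in $\R$.
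\end{itemize}
Indeed, Borel--Cantelli gives the bound at $\xi$, and \eqref{cone} with $\beta=g'(\xi_0)$ extends it to both cones.

It follows that almost every $\xi\in E$ carries a small cone of $(m,\varepsilon)$-admissible points. As $m$ is arbitrary, this proves part 1.

Now assume the hypothesis of part 2. There is a compact set $E'$ of zeros of $f_\nu$, of positive measure and small diameter, on which $\varepsilon$ and the height $h'$ of these cones can be taken constant. By lemma 2 and the Riesz theorem, $f_\nu=0$ on $\Gamma(E',h')$.

Let $\Sigma$ be the union of the real analytic curves $\im g=0$, $g\in\mathcal G$, in the interior of $\Gamma$. Off $\Sigma$ the interior points are $(m,\varepsilon)$-admissible with locally uniform $\varepsilon$. So $f_\nu$ is holomorphic there, and we have just seen that it vanishes on one component.

Outside a discrete set, $\Sigma$ is locally a single analytic arc, on which each $g\in\mathcal G$ either has $\im g\neq0$ or is real with $g'\ne0$. Take one function of the latter type as a local holomorphic coordinate, so that the arc becomes a real interval. By $(*)$ the arc contains a compact set $E''$ of positive measure such that some $\Gamma(E'',h'')$ and its mirror image consist of $(m,\varepsilon)$-admissible points, for a single $\varepsilon$. On their union $f_\nu$ is continuous. If it vanishes on one side of the arc, it vanishes on $E''$, and by the Riesz theorem also on the other side.

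The complement of a discrete set in the interior of $\Gamma$ is connected. Hence $f_\nu$ vanishes on all components. By continuity in the small cones it vanishes at almost every point of $E$. \hfill$\square$

\subsection{From one face to the next}

The next theorem does not use the hypothesis of constant rank.

\begin{description}
\item[Theorem 3.] {\sc (transfer)}
Let $\Pi(\widehat\Omega,D\widehat\Omega)=0$ and $0\le j\le r$. The real part of $\wS_j$ contains a measurable set $G_j$ with thin complement, all of whose points are admissible and satisfy $\Pi(\Omega^*,D\Omega^*)=0$.
\end{description}

\noindent\textbf{Proof.}
On $\wS_0$ we have $I=0$ and $\Omega^*=\widehat\Omega$, so there is nothing to prove. Let $j\geq1$ and suppose that $G_{j-1}$ has been found. Let $Y$ be the set of its points at which $W$ satisfies $\D(j,4,7\kappa)$ and the conclusion of lemma 4, part 1. Then $Y$ has thin complement in the real part of $\wS_{j-1}$. Its points are admissible vertices of $\wS_j$, and all $f_\nu$ vanish on it. Fix $\nu\in\N^d$ and put $m=3|\nu_B|+7$.\medskip

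\noindent\emph{Step 1. Leaving the smaller face.}
We claim that for almost every $P=(w,0)\in Y$ there is $\delta>0$ such that $f_\nu=0$ at all admissible vertices $(w,s)$ with $|s|<\delta$.

By the theorems of Fubini and Lebesgue, almost every $P\in Y$ is a density point of $Y$ on each of the countably many lines $P+\R(v,0)$, $v\in\Z^j\setminus\{0\}$. Take such a $P$, a direction $(v,0)$ that is $m$-transversal at $P$, and a small $h$. There is a compact set $E\ni0$, of positive measure and of diameter less than $h$, such that the points $(w+\xi v,0)$, $\xi\in E$, lie in $Y$ and are $(m,\varepsilon)$-admissible with a common $\varepsilon$.

By \eqref{cone} and \eqref{trans}, the points $(w+\zeta v,0)$ with $\zeta\in\Gamma(E,h)$ are $(m,\varepsilon')$-admissible for some $\varepsilon'>0$. The same $m$ serves for all multi-indices $\nu'$ with $\nu'_B=\nu_B$. So lemma 2 and the Riesz theorem give
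\begin{equation}\label{zero}
f_{\nu'}(w+\zeta v,0)=0\quad\text{for }\zeta\in\Gamma(0,h)\text{ and all }\nu'\text{ with }\nu'_B=\nu_B .
\end{equation}

Now let $s$ vary in the complex disc $|s|<\theta|\zeta|$. The divisors with $k_B=0$ do not depend on $s$. Those with $0<|k_B|\le m$ change by at most $C\theta|\zeta|$, which is less than $\frac1{20}|\beta_k\zeta|$ if $\theta$ is small. By \eqref{cone}, the wedge
\[
\{(w+\zeta v,s):\zeta\in\Gamma(0,h),\ |s|<\theta|\zeta|\}
\]
therefore consists of $(m,\varepsilon')$-admissible points. On each of its discs $f_\nu$ is holomorphic in $s$. By lemma 2 and \eqref{zero}, all its $s$-derivatives vanish at $s=0$. Hence $f_\nu=0$ on the wedge.

Finally let $(w,s)$ be an admissible vertex with $|s|<\theta h/2$. By \eqref{cone}, \eqref{trans} and lemma 2, the function $\zeta\mapsto f_\nu(w+\zeta v,s)$ is continuous on $\Gamma(0,h)$ and holomorphic in its interior. It vanishes for $|\zeta|>h/2$, because those points lie in the wedge. So it vanishes at $\zeta=0$, which proves the claim.\medskip

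\noindent\emph{Step 2. A neighbourhood independent of $\nu$.}
Choose $v$ such that $(v,0)$ is $4$-transversal at $o$. Then so is $e=(v,\vartheta)$ for small $\vartheta>0$. Lemma 5 applies to the lines $P+\R e$, with $P\in Y$ near $o$ and a fixed $h$. Neither $e$ nor $h$ depends on $\nu$.

For $P\in Y$ the vertices have density one at $P$ on this line. Indeed, $W(P)$ satisfies $\D(j,4,7\kappa)$ and a Diophantine bound with exponent $d+1<\tau$. For small $\rho$, a divisor with $|k_B|\le4$ can therefore drop below $6\kappa|k|^{-\tau}$ on the segment $|\xi|\le\rho$ only if $|k|\ge C_P^{-1}\rho^{-1/(d+2)}$. By \eqref{trans} it does so on a set of length at most $C|k|^{-\tau}$. The total length is $O(\rho^{(\tau-d)/(d+2)})=o(\rho)$.

Let $Y_\delta$ be the set of points of $Y$ at which the claim of step 1 holds with a given $\delta$. It is measurable, since projections of Borel sets are. Almost every $P=(w,0)\in Y$ is a density point of some $Y_\delta$ on the line $P+\R(v,0)$. For such a $P$ there is a set of small $\xi$, of positive measure, for which $(w+\xi v,0)\in Y_\delta$ and
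\[
P+\xi e=(w+\xi v,\xi\vartheta)
\]
is a vertex. By part 1 of lemma 5, almost all these vertices are admissible. At them $f_\nu=0$, by the definition of $Y_\delta$. By part 2, $f_\nu=0$ at almost every vertex $P+\xi e$ with $|\xi|\le h/3$.

Consider the vertices near $o$ whose projection along $e$ to $\{s=0\}$ lies in $Y$. By lemma 4 this set has thin complement. By Fubini's theorem almost all its points are admissible and satisfy $f_\nu=0$, for each of the countably many $\nu$. Removing a null set gives $G_j$. \hfill$\square$

\subsection{Filling out the fibres}

\noindent\textbf{Proof of theorem 1.}
Put $V=(W,t)$ if $D^2N$ has constant rank, and $V=W$ otherwise. By lemma 1 the Taylor series of $V$ at $o$ has constant rank, say $n$. The first $r$ columns of $Q$ span its image, so $V|_{\wS_r}$ also has rank $n$ at $o$. Choose $n$ components $V'$ of $V$ that form a submersion on $\wS_r$ at $o$.

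We apply theorem 3 with $j=r$. For $\Pi$ we take the linear forms vanishing on $L$, together with the minors that express the rank condition. At each point of $G_r$ we then have $W\in L$, and the formal map $V^*$, built from $\Omega^*$ in place of $\Omega$, has constant rank $n$.\medskip

\noindent\emph{Step 1. Arithmetic on the face.}
By the formal constant rank theorem, the Taylor series of $W$ at $o$ is a function of that of $V'$. As $V'|_{\wS_r}$ is a submersion, the Taylor coefficients of $W|_{\wS_r}$ already span $L$. Choose $s_0\ge1$ such that those of order at most $s_0$ do. This number does not depend on $\tau$.

By compactness, for every unit vector $u\in L$ some directional derivative of $\ip{u}{W}|_{\wS_r}$ of order at most $s_0$ is bounded away from zero near $o$, uniformly in $u$. If $|\phi^{(i)}|\ge1$ on an interval, with $i\geq1$, then $\{|\phi|<\delta\}$ has length at most $C_i\delta^{1/i}$, see \cite{Pya}. So the set $|\ip{u}{W}|<\delta$ has measure at most $C\delta^{1/s_0}$ in the real part of $\wS_r$ near $o$.

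Let $k_L$ be the orthogonal projection of $k\in\Z^d\setminus\{0\}$ on $L$. Since $\alpha\in L$, we have $|k_L|\ge C^{-1}|k|^{-\tau_0}$. On $G_r$ we have $\ip{k}{W}=\ip{k_L}{W}$. The points of $G_r$ within distance $\rho$ of $o$ at which $W$ violates $\D(3\kappa)$ therefore have measure at most
\[
C\sum|k|^{(\tau_0-\tau)/s_0},
\]
where the sum is over the $k$ satisfying \eqref{large}. For large $\tau$ this is $O(\rho^{r+1+\sigma})$. So the set $G$ of points of $G_r$ at which $W$ satisfies $\D(3\kappa)$ has thin complement.\medskip

\noindent\emph{Step 2. The fibres.}
Let $P^*=(I^*,t^*)\in G$ and $W^*=W(P^*)$. We claim that $W=W^*$ on the whole real fibre of $V'$ through $P^*$, in a fixed neighbourhood of $o$ in $\R^{d+1}$.

Consider the system
\begin{equation}\label{fibre}
t\alpha+t\,\widetilde\lambda(I,W^*/t)=W^*,
\end{equation}
together with $t=t^*$ in the case $V=(W,t)$. By uniqueness of $\Omega$ it is equivalent to $V(I,t)=V(P^*)$. The vector $W^*/t$ satisfies $\D(2\kappa)$, so all cut-offs equal $1$. Hence the system is \emph{holomorphic} in $(I,t)$ on a fixed neighbourhood of $o$.

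Its differential is close to $DV(o)$. By the implicit function theorem, the $n$ equations corresponding to $V'$ define a holomorphic graph $\mathcal Z$ through $P^*$, over a fixed ball in $d+1-n$ of the variables. This graph is real over real points.

The formal fibre of $V^*$ through $P^*$ is a formal submanifold of dimension $d+1-n$. By the definition of $\Omega^*$, all equations of the system vanish on it. It is thus contained in the formal germ of $\mathcal Z$, and equal to it because the dimensions agree. So the remaining equations, restricted to $\mathcal Z$, have zero Taylor series at $P^*$. Being holomorphic, they vanish on $\mathcal Z$. Therefore $V$ is constant on $\mathcal Z$. The real fibre of $V'$ is a graph over the same variables, so it is the real part of $\mathcal Z$. This proves the claim.\medskip

\noindent\emph{Step 3. The tori.}
The map $V'$ is a submersion at $o$, both on the real part of $\wS_r$ and on $\R^{d+1}$. By Fubini's theorem, the union of its fibres through $G$ has thin complement in $\R^{d+1}$. On this union $\Omega(I)=W/t$ lies in $L$ and satisfies $\D(2\kappa)$.

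Let $\mathcal C$ be the set of all small $I\in\R^d_+$ for which $\Omega(I)$ has these two properties. Integration over $t$ gives assertion 3. Put
\[
\Psi(z)=\widetilde\Phi\bigl(z,\Omega(I(z))\bigr).
\]
This is a real $C^\infty$ map tangent to the identity at $0$, hence a local diffeomorphism. Let $I\in\mathcal C$ and $\omega=\Omega(I)$. On $T_I$ the map $\Psi$ coincides with the analytic map $\Phi(\cdot,\omega)$, and $\omega-\lambda(I,\omega)=\alpha$. By \eqref{lin}, it conjugates the linear flow with frequency $\omega$ to the flow of $H$.

The pull-back of the symplectic form to $T_I$ is invariant under a minimal linear flow, so it is constant. It is also exact, so it is zero. Thus $\Psi(T_I)$ is a KAM torus. \hfill$\square$

\section{An application}

The hypothesis of theorem 1 concerns the whole series $N$. Combined with the nondegenerate case, it gives a criterion that involves only the terms of $H$ of order at most four.

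\begin{description}
\item[Corollary.] Let $H$ be real analytic and $\alpha$ Diophantine. If the matrix $(Q\mid\alpha)$ has rank at least $d-1$, then the equilibrium is KAM stable, whatever the higher order terms are.
\end{description}

\noindent\textbf{Proof.}
If $L=\R^d$, this is the theorem of \cite{EFK1} quoted in the introduction. Otherwise all columns of $(D^2N\mid\nabla N)$ satisfy a common linear relation. The rank of this matrix is then at most $d-1$, which is already attained at $I=0$. So theorem 1 applies. \hfill$\square$\medskip

The Kolmogorov and iso-energetic conditions both imply that $(Q\mid\alpha)$ has rank $d$.

Theorem 1 also covers much stronger degeneracies. For instance, let
\[
N=\ip{\alpha}{I}+I_1I_2+I_1^2I_3+\dots+I_1^sI_{s+1},\qquad s\geq2,\quad d\ge s+3 .
\]
The Hessian has nonzero entries only in its first row and column, and $Q$ has rank two. So $N$ has constant rank two. The formal frequencies fill a surface that spans a proper subspace of dimension $s+2$. Every real analytic Hamiltonian with this normal form and Diophantine $\alpha$ is KAM stable.\medskip

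\noindent\textbf{Remarks.}
\begin{enumerate}
\item Theorem 1 implies stability in probability. Among the initial points in the ball of radius $\rho$, the proportion whose orbit ever leaves the ball of radius $2\rho$ is $O(\rho^\sigma)$ for every $\sigma$.
\item That the invariant set is a point enters through (L1). It ensures that a jet of finite order along a face involves only boundedly many multiples of the normal frequencies. Near a Lagrangian torus there are no faces, and theorem 3 has no starting point.
\item Theorem 3 reaches the face of dimension $\operatorname{rank}Q$. Constant rank is what allows the fibres through this face to fill a neighbourhood. A normal form such as $\ip{\alpha}{I}+(I_1I_2I_3)^2$ with $d\ge5$ is covered neither by theorem 1 nor by \cite{EFK1}. We do not know whether it implies KAM stability.
\end{enumerate}

\end{document}
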